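\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ox}{\otimes}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Map}{\mathrm{Map}\,}
\newcommand{\Mod}{\mathrm{Mod}\,}
\newcommand{\Dist}{\mathrm{Dist}\,}
\newcommand{\TD}{\mathrm{TD}\,}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
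\DeclareMathOperator{\Tr}{Tr}

\title{A Representation Theorem for Cartesian Bicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every small cartesian bicategory embeds, locally fully faithfully, in the
2-category of cocomplete $\V$-categories and cocontinuous $\V$-functors, for a
suitable cartesian closed $\V$, so that its tensor product becomes the tensor
product of cocomplete $\V$-categories. If its objects have duals, it embeds in
the bicategory obtained from $\V$-profunctors by splitting idempotent comonads.
\end{abstract}

\section{Introduction}

\subsection{}
A bicategory $\bB$ is {\em cartesian}, in the sense of \cite{CKWW}, when its
left adjoint arrows form a bicategory with finite products, its hom-categories
have finite products, and the tensor product which these determine is a
pseudofunctor. The notion, first studied in \cite{CW} for locally ordered
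$\bB$, was designed as common ground for relations, order ideals, spans and
profunctors. Over the category of sets these examples share a feature which the
definition does not mention: their arrows are linear operators. A relation is a
sup-preserving function between power sets, a profunctor is a cocontinuous
functor between presheaf categories, and $\ox$ is the tensor product that
classifies bilinear operators.

We prove that this feature is a consequence of the axioms. For {\em every}
small cartesian bicategory $\bB$ we construct a locally presentable cartesian
closed category $\V$, and a pseudofunctor $F$ from $\bB$ to locally presentable
$\V$-categories and cocontinuous $\V$-functors, such that
\begin{enumerate}
\item[i)] $F$ is locally fully faithful;
\item[ii)] each $FX$ is cartesian closed, and $FI\simeq\V$;
\item[iii)] the functor $(a,b)\mapsto F(p^*)a\times F(r^*)b$ exhibits
$F(X\ox Y)$ as the tensor product of $FX$ and $FY$ over $\V$, and $F(R\ox S)$
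is then $FR\ox FS$.
\end{enumerate}
Here $p^*$ and $r^*$ are the right adjoints of the projections. The values of
$F$ lie in an explicit cartesian bicategory $\Dist\V$. Thus the axioms of
\cite{CKWW} describe exactly the locally full subbicategories of the various
$\Dist\V$ that are closed under the cartesian structure.

The theorem also accounts for duals. If every object of $\bB$ has a dual, then
$\bB$ embeds in the bicategory of $\V$-categories and profunctors with its
idempotent comonads split, and the splitting cannot be omitted. If in addition
$\bB$ is locally ordered, it embeds in a power of the bicategory of completely
distributive lattices, and a single inequality decides whether it embeds in a
power of the bicategory of order ideals.

The earlier representation and characterization theorems for cartesian
bicategories known to us impose further axioms, usually including the Frobenius
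axiom for all objects or for enough of them. Relations and order ideals are
characterized in \cite{CW}, and spans in \cite{LWW} and \cite{Al}. Locally
ordered Frobenius cartesian bicategories are the unitary pretabular allegories,
which Freyd and Scedrov \cite{FS} represent in powers of the bicategory of sets
and relations; they are compared with doctrines in \cite{BSSS}. Nasu \cite{Na}
identifies Frobenius cartesian equipments with elementary existential
fibrations. We assume neither the Frobenius axiom, nor duals, nor tabulations,
nor any local colimits. Our conclusion is an embedding: $\V$ depends on $\bB$,
we do not claim that it is a topos, and we do not characterize any one
bicategory of profunctors up to biequivalence.

The proof starts from an observation of Walters and Wood \cite[2.3]{WW}.
Generalized elements give a lax functor from $\bB$ to profunctors, but there is
no reason for an element of a composite $SR$ to come from elements of $S$ and
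of $R$. We force the missing witnesses to exist by enlarging the scalars, much
as Deligne does when constructing fibre functors \cite{De}. The difficulty is
to do this without creating or identifying 2-cells. We give each variable a
{\em time}, and let a hypothesis make a variable depend only on earlier ones.
Such a system of hypotheses generates a comonad in $\bB$, and the
functoriality of $\ox$ shows that adjoining a witness at an intermediate time
changes nothing.

In Section 2 we construct $\Dist\V$ and show that it is cartesian. Section 3
contains the calculations with comonads. In Section 4 we construct $\V$ and $F$
and prove the main result, Theorem \ref{main}. Duals are treated in Section 5,
in Theorems \ref{duals} and \ref{ordered}.

\section{Bicategories of Distributions}

\subsection{}\label{conv}
We keep the notation of \cite{CKWW}. A {\em map} $f$ is an arrow with a right
adjoint $f^*$. In a cartesian bicategory $\bB$ the finite products of
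$\Map\bB$ are written $\ox$ and $I$, with projections $p,r$, diagonals $d$ and
terminal maps $t$. Local products are written $\wedge$ and $\top$. They are
preserved by precomposition with maps and by postcomposition with right
adjoints. One puts $R\ox S=p^*Rp\wedge r^*Sr$, and the last axiom is that the
canonical 2-cells
\[
1\to1\ox1,\qquad (T\ox U)(R\ox S)\to TR\ox US,\qquad 1_I\to\top
\]
are invertible. A pseudofunctor between cartesian bicategories is
{\em cartesian} if it preserves finite products of maps and local finite
products; it then preserves $\ox$. An {\em embedding} is a locally fully
faithful cartesian pseudofunctor.

We use the following standard facts \cite{AR,Day}. Given a small set of arrows
in a presheaf category, the objects orthogonal to it form a locally presentable
reflective subcategory, the {\em localization} at that set. The reflection is
universal among cocontinuous functors inverting the set. If it inverts the
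product of each given arrow with each representable, then it preserves finite
products and the localization is cartesian closed.

\subsection{}
By a {\em base} we mean a localization $\V$ of the presheaves on an ordered set
$P$, with reflection preserving finite products. The images $u_i$ of the
representables are subterminal, and each object of $\V$ is canonically a
colimit of them.

A {\em $\V$-module} is a locally presentable category $\X$ with an action
$(v,a)\mapsto v\cdot a$ of $\V$ which is cocontinuous in each variable.
Equivalently it is a cocomplete $\V$-category whose underlying category is
locally presentable. The {\em morphisms} are the cocontinuous $\V$-functors,
that is, the cocontinuous functors $H$ with coherent isomorphisms
$H(v\cdot a)\cong v\cdot Ha$. We have a 2-category $\Mod\V$. It is a closed
symmetric monoidal bicategory with unit $\V$, and its tensor product is defined
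by a universal {\em bimorphism} $\boxtimes\colon\X\times\Y\to\X\ox\Y$; see
\cite[6.5]{Ke} and \cite{Bi}. Over a base, linearity is a mere property.

\begin{lemma}\label{linear}
Let $H$ be a cocontinuous functor between $\V$-modules admitting, for each $i$,
a natural isomorphism $H(u_i\cdot a)\cong u_i\cdot Ha$ over $Ha$. Then $H$ is a
morphism of modules in exactly one way. Every natural transformation between
morphisms of modules is a 2-cell of $\Mod\V$. The same holds, variable by
variable, for bimorphisms.
\end{lemma}

\begin{proof}
For subterminal $u$ the functor $u\cdot-$ is an idempotent comonad, so that an
arrow $u\cdot a\to u\cdot b$ is determined by its composite with
$u\cdot b\to b$. Hence the given isomorphisms are unique and are natural in
$i$. By cocontinuity they extend uniquely to natural isomorphisms
$H(v\cdot a)\cong v\cdot Ha$ over $Ha$. Any structure of morphism on $H$ lies
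over $Ha$, and so is this one. Each of the remaining assertions equates two
natural transformations whose domain is cocontinuous in the variables taken
from $\V$. It may therefore be checked when those variables are among the
$u_i$, where it follows from the first sentence.
\end{proof}

\subsection{}
A {\em $\V$-algebra} is a locally presentable cartesian closed category $\X$
with a functor $t^*\colon\V\to\X$ preserving colimits and finite products. It
is a module via $v\cdot a=t^*v\times a$. Its binary product is a bimorphism,
and so gives a morphism $d^*\colon\X\ox\X\to\X$.

\begin{lemma}\label{algtensor}
If $\X$ and $\Y$ are algebras then so is $\X\ox\Y$, and
$\boxtimes\colon\X\times\Y\to\X\ox\Y$ preserves finite products.
\end{lemma}

\begin{proof}
Choose $\lambda$ so that $\X$ and $\Y$ are locally $\lambda$-presentable and
their categories $\X_\lambda$, $\Y_\lambda$ of $\lambda$-presentable objects
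are closed under finite products and contain the $t^*u_i$. Let $\Z$ be the
localization of the presheaves on $\X_\lambda\times\Y_\lambda$ at the
comparison arrows for $\lambda$-small colimits in either variable, together
with the arrows of representables
\[
(u_i\cdot a,\,b)\longleftarrow(u_i\cdot a,\,u_i\cdot b)
\longrightarrow(a,\,u_i\cdot b).
\]
This set is stable under products with representables. So $\Z$ is cartesian
closed, and the resulting separately cocontinuous functor
$\boxtimes\colon\X\times\Y\to\Z$ preserves finite products. Make $\Z$ an
algebra by $v\mapsto t^*v\boxtimes1$. By Lemma \ref{linear}, the morphisms
$\Z\to\N$ correspond to the separately cocontinuous functors $\X\times\Y\to\N$
that invert the displayed arrows and commute with each $u_i\cdot-$ in the first
variable. These are just the bimorphisms.
\end{proof}

Writing $p^*a=a\boxtimes1$ and $r^*b=1\boxtimes b$, we therefore have
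$a\boxtimes b\cong p^*a\times r^*b$.

\begin{definition}
An algebra is {\em essential} if $t^*$ and $d^*$ have left adjoints $t$ and $d$
in $\Mod\V$. We write $\Dist\V$ for the full sub-2-category of $\Mod\V$
determined by the essential algebras.
\end{definition}

The name recalls Lawvere's {\em distributions}, the cocontinuous functors
between toposes \cite{BF}. For each small $\V$-category $A$ the algebra
$[A\op,\V]$ is essential, because its $t^*$ and $d^*$ are restriction functors.
Thus $\Dist\V$ contains the bicategory $\V$-$\mathrm{Prof}$ of $\V$-categories
and profunctors as a full subbicategory.

\begin{theorem}\label{dist}
$\Dist\V$ is a cartesian bicategory whose tensor product is that of $\Mod\V$.
For $R\colon\X\to\Z$ and $S\colon\Y\to\Z$, the canonical arrow
$(Rp\wedge Sr)(a\boxtimes b)\to Ra\times Sb$ is invertible.
\end{theorem}

\begin{proof}
Tensor products of right adjoints in $\Mod\V$ are right adjoints. So, by Lemma
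\ref{algtensor}, essential algebras are closed under $\ox$, and $p^*=1\ox t^*$
and $r^*=t^*\ox1$ have left adjoints $p$ and $r$. Put $R\odot S=d^*(R\ox S)$,
the morphism sending $a\boxtimes b$ to $Ra\times Sb$. For any
$T\colon\X\ox\Y\to\Z$, a natural family $T(a\boxtimes b)\to Ra$ amounts to its
part with $b=1$. This gives a natural bijection
\begin{equation}\label{key}
\Hom(T,R\odot S)\cong\Hom(Tp^*,R)\times\Hom(Tr^*,S)
\cong\Hom(T,Rp)\times\Hom(T,Sr).
\end{equation}
Thus $R\odot S=Rp\wedge Sr$, which is the last assertion. As $pd\cong1\cong rd$,
precomposition with the map $d$ provides all binary local products. Also $t^*t$
is locally terminal, since a 2-cell $Tt^*\to t^*$ is just an arrow $T1\to1$.

For products of maps we pass to right adjoints. A right adjoint $\V\to\X$
preserves $1$, so it is uniquely isomorphic to $t^*$, which has no other
endomorphism than the identity. Hence $\V$ is terminal. A right adjoint
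$K\colon\X\ox\Y\to\Z$ preserves products, so that $K\cong Kp^*\odot Kr^*$. By
(\ref{key}), $K\mapsto(Kp^*,Kr^*)$ is fully faithful on right adjoints. It is
essentially surjective onto pairs of right adjoints, since $f^*\odot g^*$ is a
right adjoint restricting to $f^*$ and $g^*$. Hence $\X\ox\Y$ is a product.

By (\ref{key}) again, $p^*Rp\wedge r^*Sr=p^*R\odot r^*S$ is the tensor product
of $R$ and $S$ in $\Mod\V$. Its first projection is the mate of the 2-cell
$(R\ox S)p^*\to p^*R$ with components $Ra\boxtimes S1\to Ra\boxtimes1$. These
2-cells are evidently compatible with identities and with pasting, and
likewise for the second projections. The first two canonical 2-cells of
\ref{conv} are characterized by this compatibility, so they are the constraints
of the tensor product of $\Mod\V$ and are invertible. Finally $1_\V$ is
terminal in $\Mod\V(\V,\V)\simeq\V$.
\end{proof}

\section{Contexts in a Cartesian Bicategory}

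\subsection{}\label{strict}
In this section and the next, $\bB$ is a small cartesian bicategory. Passing to
a biequivalent one, we may suppose that $\bB$ is a 2-category and that
\begin{quote}
for all maps $f\colon T\to X$ and $g\colon T\to Y$ there is a map
$h\colon T\to X\ox Y$ with $ph=f$ and $rh=g$.
\end{quote}
To arrange this, embed $\bB$ in the 2-category of pseudofunctors
$\bB\op\to\mathbf{Cat}$, which has strict products. Factorize
$(p,r)\colon X\ox Y\to X\times Y$ there as an equivalence followed by an
isofibration, take the middle object as the new $X\ox Y$, and close the
representables under this operation. We denote horizontal composition of
2-cells by juxtaposition and vertical composition by $\circ$.

\subsection{}
For arbitrary arrows $R\colon T\to X$ and $S\colon T\to Y$ put
$\langle R,S\rangle=p^*R\wedge r^*S$. It comes with 2-cells
$p\langle R,S\rangle\to R$ and $r\langle R,S\rangle\to S$. Since
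$1\cong\langle p,r\rangle$, this extends the pairing of maps. We have
$\langle R,S\rangle\cong(R\ox S)d$, and $Ap\wedge Br\cong d^*(A\ox B)$ for
$A\colon X\to U$ and $B\colon Y\to U$. Whiskering the composition constraint of
$\ox$ with $d^*$ and $d$, we find that the 2-cell
\begin{equation}\label{interchange}
(Ap\wedge Br)\langle R,S\rangle\longrightarrow AR\wedge BS
\end{equation}
built from the projections is invertible. We also recall from
\cite[4.7, 4.8]{CKWW} that, for any $H$, the projection and its mate
\begin{equation}\label{slide}
p(H\ox1)\to Hp,\qquad (H\ox1)p^*\to p^*H
\end{equation}
are invertible.

Consider an endo-arrow $A$ of $U\ox Y$ with a 2-cell $\epsilon\colon A\to1$.
Call it {\em triangular} if it is a product $A_1p\wedge r^*r$ whose second
projection is $A\to1\to r^*r$. Call it {\em split} if moreover $A_1$ has the
form $p^*A_0$, so that $A\cong A_0\ox1$. The identity is split, and split
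arrows are closed under composition by (\ref{interchange}). When all objects
are discrete, the comonad $H$ below is the comonad $G(R)$ of \cite{LWW}.

\begin{lemma}\label{step}
Let $R\colon U\to Y$, let $N=r^*Rp$, and let $H=1\wedge N$, with projections
$\epsilon$ and $\rho$. Let $G$ be a comonad on $U\ox Y$ which is split. Then
$HG$ is a comonad. For every comonad $\Gamma$ on $U\ox Y$, the comonad
morphisms $\Gamma\to HG$ correspond bijectively to the pairs consisting of a
2-cell $e\colon\Gamma\to N$ and a comonad morphism $\gamma\colon\Gamma\to G$.
The pair $(e,\gamma)$ corresponds to $(\bar e\gamma)\circ\delta$, where
$\bar e=(\epsilon,e)\colon\Gamma\to H$.
\end{lemma}

\begin{proof}
We have $H\cong\langle p,r\wedge Rp\rangle$. For triangular $A$,
(\ref{interchange}) gives $AH\cong A_1p\wedge r^*r\wedge r^*Rp$. That is,
\[
(A\epsilon,\epsilon\rho)\colon AH\to A\wedge N
\]
is invertible, and $AH$ is again triangular. It follows that, for $j,k\geq0$,
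the arrow $G^jH^k$ is the product of $G^j$ with $k$ copies of $N$. The
projection to $G^j$ deletes the factors $H$ by means of $\epsilon$. Each other
projection applies $\rho$ to one factor $H$ and deletes all remaining factors.

Define $\delta\colon H\to HH$ to have components $\epsilon,\rho,\rho$, and
$\lambda\colon HG\to GH$ to have components $\epsilon G$ and $\rho\epsilon$.
The comonad axioms for $H$ are equations between 2-cells into $H$ or $HHH$,
and in each of them both sides have components $\epsilon,\rho,\dots,\rho$. The
four axioms for $\lambda$ to be a distributive law are equations between
2-cells from $HG$ into $G$, $H$, $GHH$ and $GGH$. In each of them both sides
have all their $N$-components equal to $\rho\epsilon$. The remaining component
of both sides is, respectively, $\epsilon G$, $\epsilon\epsilon$, $\epsilon G$
and $\epsilon\delta$.

So $HG$ is a comonad \cite{Be}. As for any distributive law, the comonad
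morphisms $\Gamma\to HG$ correspond, by
$(\alpha,\gamma)\mapsto(\alpha\gamma)\circ\delta$, to the pairs of comonad
morphisms $\alpha\colon\Gamma\to H$ and $\gamma\colon\Gamma\to G$ satisfying
$\lambda\circ(\alpha\gamma)\circ\delta=(\gamma\alpha)\circ\delta$. A 2-cell
$\alpha$ preserves counits just when it is some $\bar e$. Then
$\delta\circ\bar e$ and $(\bar e\bar e)\circ\delta$ both have components
$\epsilon,e,e$, so that $\bar e$ is a comonad morphism. The condition involving
$\lambda$ is automatic, since both sides have components $\gamma$ and $e$.
\end{proof}

\subsection{}
A {\em layering} of an object $W$ is a product cone of maps
$y_n\colon W\to Y_n$, for $n\geq1$, with $Y_n=I$ for large $n$. An arrow
$a\colon W\to X$ {\em precedes $n$} if, to within isomorphism, it factors
through $\langle y_1,\dots,y_{n-1}\rangle$. A {\em point of time $n$} is a map
$W\to X$ isomorphic to $x_0y_n$ for some map $x_0\colon Y_n\to X$. Every arrow
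precedes all large $n$, and a point of time $n$ precedes $n+1$.

A {\em context} $c$ is a layered object $W$ together with arrows
$b_n\colon W\to Y_n$ such that $b_n$ precedes $n$, and such that $Y_n=I$ and
$b_n=y_n$ for all $n$ greater than some $\ell$. We put
\[
N_n=y_n^*b_n,\qquad H_n=1\wedge N_n,\qquad N_c=N_1\wedge\dots\wedge N_\ell .
\]
For $n>\ell$ we have $N_n\cong\top$, so $\ell$ may be increased at will. In the
language of profunctors, $c$ declares variables $y_n$ and supposes given an
element of each set $b_n(y_n;\,y_1,\dots,y_{n-1})$.

\begin{proposition}\label{cofree}
The composite $G_c=H_\ell\cdots H_1$ is the cofree comonad on $N_c$. That is,
for every comonad $\Gamma$ on $W$, the comonad morphisms $\Gamma\to G_c$
correspond naturally to the families of 2-cells $e_n\colon\Gamma\to N_n$. The
family $(e_n)$ corresponds to
\begin{equation}\label{formula}
(\bar e_\ell\cdots\bar e_1)\circ\delta^{(\ell)}\colon
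\Gamma\to\Gamma^\ell\to H_\ell\cdots H_1 .
\end{equation}
\end{proposition}

\begin{proof}
Regard $W$ as $U\ox Y$, where $U$ is the product of the layers before the
$n$th and $Y$ is the product of the rest. Then $N_n$ has the form $r^*Rp$. For
$j<n$ the arrow $N_j$ has the form $p^*Mp$, so that $H_j$ is split; hence so is
$H_{n-1}\cdots H_1$. Now use Lemma \ref{step} and induction on $n$.
\end{proof}

For $\Gamma=G_c$ and the identity morphism, $\bar e_n$ is the projection
$G_c\to H_n$ which deletes the other factors. Applying counits to
(\ref{formula}), we see that the projection of $G_c$ onto any block of
consecutive factors is obtained by comultiplying and projecting onto those
factors one at a time. Consequently:
\begin{quote}
$(*)$ if the word $H_\ell\cdots H_1$ is cut into consecutive blocks, then
comultiplying and projecting the successive copies of $G_c$ onto the successive
blocks gives the identity of $G_c$.
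\end{quote}
Being cofree, $G_c$ depends only on $N_c$. It may be computed from any layering
that presents $N_c$ in the required form.

\subsection{}
For a context $c$ and an object $X$, let $\K_c(X)$ be the Kleisli category of
the comonad $\bB(G_c,X)$ on $\bB(W,X)$. An arrow $a\to a'$ of it is a 2-cell
$aG_c\to a'$, and we write $\K_c(a,a')$ for the set of these. The category
$\K_c(X)$ inherits finite products from $\bB(W,X)$, and it is 2-functorial in
$X$ by postcomposition. The 2-cells $G_c\to N_n$ give {\em generic} arrows
$y_n\to b_n$ in $\K_c(Y_n)$.

A {\em morphism of contexts} $c_1\to c$ is a map $f\colon W_1\to W$, with each
$y_nf$ a point of time $n$, together with a 2-cell $fG_{c_1}\to G_cf$ whose
mate $fG_{c_1}f^*\to G_c$ is a comonad morphism. Under pasting, the contexts
form a small category $\C$. A morphism induces {\em restriction} functors
$\K_c(X)\to\K_{c_1}(X)$, $a\mapsto af$. These are strictly functorial in the
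morphism and 2-natural in $X$. They preserve finite products, points of time
$n$, and arrows preceding $n$. By Proposition \ref{cofree}, to give the 2-cell
of a morphism is to give arbitrary arrows $y_nf\to b_nf$ in $\K_{c_1}(Y_n)$,
which are then the restrictions of the generic arrows.

Suppose that $a\colon W\to X$ precedes $m$. Let $c.a$ be the context on
$W\ox X$ whose $n$th data are $y_np$ and $b_np$ for $n\neq m$, and whose $m$th
data are $\langle y_mp,r\rangle$ and $\langle b_mp,ap\rangle$. Then
\[
N_{c.a}\cong p^*N_cp\wedge r^*ap .
\]
So $p$ is a morphism $c.a\to c$, while $r$ is a point of time $m$ with a
generic arrow $g\colon r\to ap$.

\begin{proposition}\label{yoneda}
\begin{enumerate}
\item[i)] Given $f\colon c_1\to c$, a point $x$ of time $m$ and an arrow
$e\colon x\to af$ in $\K_{c_1}(X)$, the pair $(x,e)$ is the restriction of
$(r,g)$ along some morphism $c_1\to c.a$ over $c$.
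\item[ii)] For every $a'\colon W\to X$, restricting along $p$ and composing
with $g$ gives a bijection $\K_c(a,a')\to\K_{c.a}(r,a'p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For i), take a map $h$ with $ph=f$ and $rh=x$, as in \ref{strict}. Make it a
morphism by means of $e$ and the arrows that classify $f$.

For ii), compute the comonad by giving $X$ a layer of its own after all the
others. Since $1\wedge p^*N_np\cong H_n\ox1$, we get $G_{c.a}=H_a\tilde G$,
where $H_a=1\wedge r^*ap$ and $\tilde G=(H_\ell\ox1)\cdots(H_1\ox1)$. Now
$H_a\cong\langle1,a\rangle p\wedge r^*r$ and $p^*\cong\langle1,\top\rangle$, so
that (\ref{interchange}) gives an isomorphism
\begin{equation}\label{graph}
H_ap^*\cong\langle1,a\rangle .
\end{equation}
Its components are the mates of the projections $pH_a\to p$ and $rH_a\to ap$.
Likewise $r\cong\top p\wedge r$ gives $r\langle1,a\rangle\cong a$.

By $(*)$, the function in ii) sends $\alpha\colon aG_c\to a'$ to the composite
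of $\alpha p$ with $rH_a\tilde G\to ap\tilde G\to aG_cp$. The mate of this last
2-cell is
\[
rH_a\tilde Gp^*\cong rH_ap^*G_c\cong r\langle1,a\rangle G_c\cong aG_c ,
\]
by (\ref{slide}) and (\ref{graph}). Since 2-cells $rG_{c.a}\to a'p$ correspond
to 2-cells $rG_{c.a}p^*\to a'$, the function is bijective.
\end{proof}

\subsection{}\label{witness}
Suppose given, in a context $c$,
\begin{equation}\label{data}
m<k,\quad a\colon W\to X\text{ preceding }m,\quad S\colon X\to Z,\quad
z\colon W\to Z\text{ a point of time }k,
\end{equation}
and write $z\cong z_0y_k$. We form two more contexts. The first, $c''$, is $c$
with $b_k$ replaced by $b_k\wedge z_0^*Sa$. The second, $c'$, is $c.a$ with
$b_kp$ replaced by $b_kp\wedge z_0^*Sr$. Both are contexts because $m<k$, and
\[
N_{c''}\cong N_c\wedge z^*Sa,\qquad
N_{c'}\cong p^*N_cp\wedge r^*ap\wedge p^*z^*Sr .
\]
The identity of $W$ is a morphism $c''\to c$. By Proposition \ref{cofree} it
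represents the presheaf of arrows $z\to Sa$ on $\C/c$. (Here and below we often
omit restrictions from the notation.) As in Proposition \ref{yoneda} i), the
presheaf of triples $(x,\ z\to Sx,\ x\to a)$, with $x$ a point of time $m$, is
generated by the generic triple in $c'$. The composite $zp\to Sr\to Sap$ of the
generic arrows makes $p$ a morphism $c'\to c''$ over $c$. The next result says
that the witness $x$ can be eliminated.

\begin{proposition}\label{elim}
For all parallel arrows $b,b'$ with domain $W$, restriction
$\K_{c''}(b,b')\to\K_{c'}(bp,b'p)$ is bijective.
\end{proposition}

\begin{proof}
It suffices to show that the comonad morphism $pG_{c'}p^*\to G_{c''}$ is
invertible. Give $X$ a layer of its own immediately before the $k$th. Writing
$\tilde H_n=H_n\ox1$, we then have
\[
G_{c'}=\tilde H_\ell\cdots\tilde H_{k+1}\,(H'H_a)\,\tilde H_{k-1}\cdots\tilde H_1,
\qquad
G_{c''}=H_\ell\cdots H_{k+1}\,H''\,H_{k-1}\cdots H_1,
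\]
where $H'=\tilde H_k\wedge p^*z^*Sr$ and $H''=H_k\wedge z^*Sa$.

Put $A=H_kp\wedge z^*Sr$. Then $H'\cong\langle A,r\rangle$, so that $pH'\cong A$
by (\ref{interchange}). Let
\[
\theta\colon pH'H_a\cong AH_a\longrightarrow H_kp\wedge z^*Sap\cong H''p
\]
be built from the projections $pH_a\to p$ and $rH_a\to ap$. Preceded by the
projection of $G_{c'}$ onto the block $H'H_a$, it has as components the counit,
the $k$th generic arrow of $c$ restricted to $c'$, and the Kleisli composite
$zp\to Sr\to Sap$. These are the data that define $c'\to c''$ at the $k$th
layer. By (\ref{formula}) and $(*)$, the 2-cell $pG_{c'}\to G_{c''}p$ is
therefore the pasting of $\theta$ with the projections $p\tilde H_n\to H_np$,
for $n\neq k$.

Its mate $pG_{c'}p^*\to G_{c''}$ is thus obtained in three steps: move $p$ past
the $\tilde H_n$ with $n>k$, move $p^*$ past the $\tilde H_n$ with $n<k$, and
apply the mate of $\theta$. The first two steps are invertible by
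(\ref{slide}). The mate of $\theta$ is
\[
pH'H_ap^*\cong(H_kp\wedge z^*Sr)\langle1,a\rangle
\longrightarrow H_k\wedge z^*Sa ,
\]
by (\ref{graph}), and this is an instance of (\ref{interchange}).
\end{proof}

\section{The Representation Theorem}

\subsection{}
Since a base is defined over an ordered set, we first cover $\C$ by one. This
is a simple relative of the localic covers of \cite{JT,JM}. There is an ordered
set $P$, with every principal up-set ${\uparrow}i$ finite, and a functor
$\pi\colon P\to\C$, such that:
\begin{quote}
for each finite up-set $Q\subseteq P$ and each cone $(c\to\pi i)_{i\in Q}$,
there are infinitely many $j\notin Q$ with ${\uparrow}j=Q\cup\{j\}$ for which
$\pi$ sends $(j\leq i)_{i\in Q}$ to the given cone.
\end{quote}
To construct it, start from the empty set, adjoin countably many new minimal
elements for each pair consisting of a finite up-set and a cone, and repeat
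$\omega$ times. For $g\colon c'\to\pi i$, a {\em fresh lift} of $g$ is an
element $j<i$ with ${\uparrow}j={\uparrow}i\cup\{j\}$ and $\pi(j\leq i)=g$.

\begin{lemma}\label{generic}
Let $E$ and $D$ be presheaves on $\C/\pi i$, with $E$ generated by an element
$e$ at $g\colon c'\to\pi i$. Let $j$ be a fresh lift of $g$. Then a morphism
$\tau\colon\pi^*E\to\pi^*D$ of presheaves on ${\downarrow}i$ is determined by
$\tau_j(e)$. The same holds with $\C$ and $P$ in place of $\C/\pi i$ and
${\downarrow}i$, and with $j$ a maximal element over $c'$.
\end{lemma}

\begin{proof}
Let $l\leq i$, let $h\colon\pi l\to c'$ be a morphism over $\pi i$, and suppose
that $j\notin{\uparrow}l$. The $\pi(l\leq l')$ together with $h$ form a cone on
${\uparrow}l\cup\{j\}$. So there is an $l_0$ below $l$ and $j$ with
$\pi(l_0\leq l)=1$ and $\pi(l_0\leq j)=h$. Naturality gives
$\tau_l(e|h)=\tau_j(e)|h$. Taking for $l$ another fresh lift, with $h=1$, we
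see that $\tau_j(e)$ is independent of $j$. Since ${\uparrow}l$ is finite, some
fresh lift lies outside it, and so the formula holds for all $l$ and $h$. The
last assertion is proved in the same way.
\end{proof}

\subsection{}\label{presheaves}
Write $\K_i$ for $\K_{\pi i}$. Let $\K(X)\to P$ be the fibration with fibres
$\K_i(X)$. Let $\widehat X$ be the category of presheaves on $\K(X)$, with
representables $[i,a]$. Let $\Omega$ be the category of presheaves on $P$, with
representables $1_i$. It is a base, and $\widehat X$ is an $\Omega$-algebra by
restriction along $\K(X)\to P$. Evaluating at an object of $\K(X)$, one sees
that
\begin{equation}\label{support}
1_j\cdot[i,a]\cong\colim_{l\leq i,j}\,[l,a],\qquad
[i,a]\times[j,b]\cong\colim_{l\leq i,j}\,[l,a\wedge b].
\end{equation}
Left Kan extension makes $X\mapsto\widehat X$ a pseudofunctor on $\bB$, with
$\widehat S[i,a]=[i,Sa]$. By (\ref{support}) and Lemma \ref{linear} it takes
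values in $\Mod\Omega$.

A presheaf {\em precedes $n$} if it is in the colimit closure of the $[i,a]$
with $a$ preceding $n$. Let $\T_n\subseteq\widehat X$ be the colimit closure of
the $[i,x]$ with $x$ a point of time $n$. It is coreflective. The coreflection
$\kappa_n\colon\Theta_nA\to A$ is obtained by restricting $A$ to the full
subcategory of points of time $n$ and taking the left Kan extension. It is
characterized by having its domain in $\T_n$ and being bijective at those
points. The functor $\Theta_n$ is cocontinuous, and by (\ref{support}) it is a
morphism of $\Omega$-modules.

For $z\in\K_j(X)$, the {\em stalk} $A_z\in\Omega$ has $A_z(l)=A(l,z)$ for
$l\leq j$ and is empty elsewhere.

\subsection{}\label{construction}
For each $j\in P$ and all data (\ref{data}) in the context $\pi j$, take the
stalk at $z$ of $\widehat S\kappa_m[j,a]$. It is an arrow $v\colon E'\to E''$
of $\Omega$, whose component at $l\leq j$ is composition
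\[
\int^{x}\K_l(z,Sx)\times\K_l(x,a)\longrightarrow\K_l(z,Sa),
\]
the coend being over the points $x$ of time $m$ in $\K_l(X)$. Let $\Sigma$ be
the set of all these $v$. The restriction of $v$ to $l\leq j$ is again in
$\Sigma$, and $1_i\times v$ is the colimit of these restrictions over
$l\leq i,j$. Hence the localization $L\colon\Omega\to\V$ at $\Sigma$ is a base.

We define $L_X\colon\widehat X\to FX$ to be the localization at the arrows
\begin{equation}\label{relations}
v\cdot[i,b]\quad(v\in\Sigma),\qquad\qquad
\kappa_m[i,b]\quad(b\text{ preceding }m).
\end{equation}
Call an arrow of $\widehat X$ a {\em $k$-equivalence} if $L$ inverts its stalks
at all points of time $k$. The $k$-equivalences are stable under colimits, and
under products with arbitrary objects. By the definition of $\Sigma$ and
(\ref{support}),
\begin{equation}\label{forced}
\widehat S\kappa_m[i,a]\text{ is a $k$-equivalence whenever $a$ precedes $m$
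and }m<k.
\end{equation}

\begin{lemma}\label{criterion}
Let $\phi$ be a $k$-equivalence. Every cocontinuous functor on $\widehat X$
that inverts the $v\cdot[i,b]$, for $v\in\Sigma$, inverts $\Theta_k\phi$. If
the domain and codomain of $\phi$ precede $k$, then $L_X$ inverts $\phi$.
\end{lemma}

\begin{proof}
Let $J$ have as objects the pairs $(j,\alpha)$, where $\alpha\colon z\to z'$ is
an arrow between points of time $k$ in $\K_j(X)$. An arrow
$(l,\alpha_1)\to(j,\alpha)$ consists of an inequality $l\leq j$ and a
factorization $z_1\to z\to z'\to z_1'$ of $\alpha_1$ through the restriction of
$\alpha$. Then, naturally in $A$,
\[
\Theta_kA\cong\colim_{(j,\alpha)\in J}A_{z'}\cdot[j,z].
\]
For the colimit lies in $\T_k$, and its evident arrow to $A$ is bijective at
each point $(l,x)$ of time $k$: every element there has a unique representative
with $j=l$ and with both $x\to z$ and $\alpha$ identities.

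If $K$ is a functor as in the statement, then $E\mapsto K(E\cdot[j,z])$ is
cocontinuous and inverts $\Sigma$, so it factors through $L$. Hence $K$ inverts
each $\phi_{z'}\cdot[j,z]$, and so inverts $\Theta_k\phi$. For the last
assertion, note that $L_X$ inverts $\kappa_kA$ whenever $A$ precedes $k$.
\end{proof}

\begin{proposition}\label{functor}
Each $L_X$ preserves finite products and each $FX$ is a $\V$-algebra. The
$\widehat S$ induce a pseudofunctor $F\colon\bB\to\Mod\V$, and
$t^*\colon\V\to FI$ is an equivalence.
\end{proposition}

\begin{proof}
The product of $v\cdot[i,b]$ with a representable is a colimit of arrows of the
same kind, and $\widehat S$ sends $v\cdot[i,b]$ to $v\cdot[i,Sb]$. If $b$
precedes $m$ then, for large $k$, the arrows $\kappa_m[i,b]\times[j,b']$ and
$\widehat S\kappa_m[i,b]$ are $k$-equivalences between presheaves preceding
$k$, by (\ref{forced}). So they are inverted by the localizations, by Lemma
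\ref{criterion}.

Thus $L_X$ preserves finite products, $FX$ is cartesian closed, and
$X\mapsto\widehat X$ descends to a pseudofunctor $F$. The composite
$\Omega\to\widehat X\to FX$ inverts $\Sigma$, and so makes $FX$ a $\V$-algebra.
By Lemma \ref{linear}, $F$ takes values in $\Mod\V$.

In $\K_j(I)$ the points of any time are terminal objects, because
$1_I\cong\top$. So $\T_n\subseteq\widehat I$ does not depend on $n$, and
$E\mapsto E\cdot1$ identifies it with $\Omega$. The common coreflection
$\Theta\colon\widehat I\to\Omega$ inverts the $\kappa_m[i,b]$ and sends
$v\cdot[i,b]$ to $v\times\Theta[i,b]$. Hence $L\Theta$ descends to a functor
$FI\to\V$. This is inverse to $t^*$, since $L_I$ inverts $\Theta A\to A$ for
all representable $A$, and therefore for all $A$.
\end{proof}

\begin{proposition}\label{tensor}
The bimorphism $FX\times FY\to F(X\ox Y)$ given by
$A\,\square\,B=F(p^*)A\times F(r^*)B$ is universal.
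\end{proposition}

\begin{proof}
We use $\square$ also for the corresponding operation on presheaves. Since
$p\dashv p^*$ and $r\dashv r^*$, it is given by
\[
(A\,\square\,B)(i,w)=A(i,pw)\times B(i,rw),\qquad\text{and}\qquad
[i,a]\,\square\,[i,b]\cong[i,\langle a,b\rangle].
\]
The points of time $n$ of $X\ox Y$ are, to within isomorphism, the
$\langle x,y\rangle$ with $x$ and $y$ of time $n$. So
$\Theta_nA\,\square\,\Theta_nB$ lies in $\T_n$, and
$\kappa_n\,\square\,\kappa_n$ is bijective at points of time $n$. Hence
\begin{equation}\label{theta}
\Theta_n(A\,\square\,B)\cong\Theta_nA\,\square\,\Theta_nB,\qquad
\text{with }\kappa_n\text{ corresponding to }\kappa_n\,\square\,\kappa_n .
\end{equation}

Let $\beta\colon FX\times FY\to\N$ be a bimorphism, regarded as defined on
$\widehat X\times\widehat Y$. Let $\beta^\sharp\colon\widehat{X\ox Y}\to\N$ be
the cocontinuous functor with $\beta^\sharp[i,w]=\beta([i,pw],[i,rw])$. By
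(\ref{support}) it is a morphism of $\Omega$-modules, so it inverts the
$v\cdot[i,w]$. An element of $A\,\square\,B$ at $(i,w)$ is a pair of arrows
$[i,pw]\to A$ and $[i,rw]\to B$. These pairs induce a natural arrow
\[
\nu\colon\beta^\sharp(A\,\square\,B)\to\beta(A,B).
\]
For $A=[i,x]$ and $B=[j,y]$, with $x$ and $y$ maps, $\nu$ is the isomorphism
$\colim_{l\leq i,j}u_l\cdot\beta(A,B)\to\beta(A,B)$. So $\nu$ is invertible
whenever $A$ and $B$ lie in $\T_n$.

We claim that $\beta^\sharp$ inverts $\kappa_{n+1}C$ for every $C\in\T_n$. We
may take $C=[i,x]\,\square\,[i,y]$, with $x$ and $y$ of time $n$. Then
(\ref{theta}) and $\nu$ identify the arrow in question with
$\beta(\kappa_{n+1}[i,x],\kappa_{n+1}[i,y])$, which is invertible because $x$
and $y$ precede $n+1$. We can therefore define
\[
\beta^\sharp\Theta_n\xleftarrow[\ \cong\ ]{\beta^\sharp\kappa_{n+1}\Theta_n}
\beta^\sharp\Theta_{n+1}\Theta_n\xrightarrow{\beta^\sharp\Theta_{n+1}\kappa_n}
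\beta^\sharp\Theta_{n+1},
\qquad h_\beta=\colim_n\beta^\sharp\Theta_n .
\]
This $h_\beta$ is a morphism of $\Omega$-modules and is functorial in $\beta$.
If $w$ precedes $m$, then $\beta^\sharp\Theta_k$ inverts $\kappa_m[i,w]$ for
all $k>m$, by (\ref{forced}) and Lemma \ref{criterion}. So $h_\beta$ inverts
all the arrows (\ref{relations}), and descends to a morphism
$F(X\ox Y)\to\N$.

We show that $\beta\mapsto h_\beta$ is inverse to composition with $\square$.
By (\ref{theta}) and $\nu$,
\[
h_\beta(A\,\square\,B)\cong\colim_n\beta(\Theta_nA,\Theta_nB).
\]
The $\beta(\kappa_n,\kappa_n)$ form a cocone to $\beta(A,B)$, because
$\kappa_n\circ\kappa_{n+1}\Theta_n=\kappa_{n+1}\circ\Theta_{n+1}\kappa_n$. For
representable $A$ and $B$ they are invertible for large $n$. Hence
$h_\beta(A\,\square\,B)\cong\beta(A,B)$ naturally.

Conversely, let $\beta=K(-\,\square\,-)$ for a morphism
$K\colon F(X\ox Y)\to\N$. The units $w\to\langle pw,rw\rangle$ give a natural
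transformation $K\to\beta^\sharp$ which is invertible on each $\T_n$. So
$h_\beta\cong\colim_nK\Theta_n$, and the $K\kappa_n$ identify this with $K$, by
the argument just given. By Lemma \ref{linear}, these natural isomorphisms are
all that is required.
\end{proof}

It remains to show that the localizations have lost nothing. This is where the
work of Section 3 is used.

\begin{lemma}\label{conservative}
For $j\leq i$, the functor $L_X$ is bijective on arrows $[j,b]\to[i,b']$.
\end{lemma}

\begin{proof}
We first show that $[i,b']$ is orthogonal to $\kappa_m[l,b]$, for $l\leq i$ and
$b$ preceding $m$. Put $c=\pi l$. An arrow $\Theta_m[l,b]\to[i,b']$ is an arrow
between the restrictions of $[l,b]$ and $[i,b']$ to the points of time $m$. So
it is determined by a natural assignment, over ${\downarrow}l$, of pairs
$(x,\,x\to b')$ to pairs $(x,\,x\to b)$. By Proposition \ref{yoneda} i) and
Lemma \ref{generic} it is determined by its value at $(r,g)$. Thus in
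\[
\K_c(b,b')=\Hom([l,b],[i,b'])\longrightarrow\Hom(\Theta_m[l,b],[i,b'])
\longrightarrow\K_{c.b}(r,b'p)
\]
the second function is injective. The composite is bijective by Proposition
\ref{yoneda} ii). So the first function is bijective.

Next we show that $[i,b']$ is orthogonal to $v\cdot[l,b]$, for $l\leq i$ and
$v\colon E'\to E''$ given by data (\ref{data}) in $c=\pi l$. Let $D$ be the
presheaf $\K_{(-)}(b,b')$ on ${\downarrow}l$. For $E$ supported on
${\downarrow}l$, the arrows $E\cdot[l,b]\to[i,b']$ are the arrows $E\to D$. Now
$E'$, $E''$ and $D$ come from presheaves on $\C/c$. There, by \ref{witness},
$E''$ is represented by $c''$ and $E'$ is generated by an element at $c'$.
Lemma \ref{generic} and the Yoneda lemma give
\[
\K_{c''}(b,b')\cong\Hom(E'',D)\longrightarrow\Hom(E',D)
\longrightarrow\K_{c'}(bp,b'p),
\]
with the last function injective. The composite is restriction along
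$c'\to c''$, which is bijective by Proposition \ref{elim}. So the middle
function is bijective.

Let $M$ be the image of $[i,b']$ under the right adjoint of $1_i\cdot-$. If
$\sigma$ is one of the arrows (\ref{relations}), then $1_i\cdot\sigma$ is a
colimit of arrows of the two kinds just considered. So $M$ lies in $FX$.
Moreover $M$ agrees with $[i,b']$ over ${\downarrow}i$, so that
$[i,b']\cong1_i\cdot M$ and $L_X[i,b']\cong t^*u_i\times M$. Since $L_X[j,b]$
has a unique arrow to the subterminal $t^*u_i$, we conclude that
\[
\Hom(L_X[j,b],L_X[i,b'])\cong\Hom(L_X[j,b],M)\cong M(j,b)\cong\Hom([j,b],[i,b']).
\qedhere
\]
\end{proof}

\begin{proposition}\label{lff}
$F$ is locally fully faithful.
\end{proposition}

\begin{proof}
Let $R,S\colon X\to Y$ and $\theta\colon FR\to FS$. By Lemma
\ref{conservative}, the components of $\theta$ at the $L_X[i,a]$ are given by
elements $\theta_{i,a}\in\K_i(Ra,Sa)$, compatible with restriction.

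For each $n$, let $c_n$ be the context on $X$ with $y_n=1_X$, with $b_n=\top$,
and with all other layers trivial. Its comonad is the identity, and the point
$1_X$ generates the presheaf on $\C$ of points of $X$ of time $n$. Choose a
maximal $j_n\in P$ over $c_n$ and put $\alpha_n=\theta_{j_n,1_X}$, a 2-cell
$R\to S$. If $\theta=F\alpha$ then $\alpha_n=\alpha$, so $F$ is locally
faithful.

For general $\theta$, Lemma \ref{generic} shows that $\theta$ and $F\alpha_n$
agree at all points of time $n$. They then agree at every $L_X[i,a]$ with $a$
preceding $n$, since this object is isomorphic to $L_X\Theta_n[i,a]$. Taking
$[i,a]=[j_1,1_X]$ we find that $\alpha_n=\alpha_1$ for all $n>1$. As every $a$
precedes some $n>1$, it follows that $\theta=F\alpha_1$.
\end{proof}

\begin{theorem}\label{main}
For every small cartesian bicategory $\bB$ there are a base $\V$ and an
embedding $F\colon\bB\to\Dist\V$.
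\end{theorem}

\begin{proof}
Use Propositions \ref{functor} and \ref{tensor} to identify $FI$ with $\V$ and
$F(X\ox Y)$ with $FX\ox FY$. For a map $f$, the right adjoint $F(f^*)$
preserves finite products. Hence
\[
F(t^*)1\cong1,\qquad F(d^*)(A\,\square\,B)\cong A\times B,\qquad
F(p^*)A\cong A\,\square\,1,\qquad F(r^*)B\cong1\,\square\,B .
\]
So $F$ sends $t^*,d^*,p^*,r^*$ to the morphisms given these names in Section 2.
It follows that each $FX$ is essential, and that $F$ preserves finite products
of maps and the local terminal objects $t^*t$.

For $R\colon X\to Z$ and $S\colon Y\to Z$, consider the comparison
$F(Rp\wedge Sr)\to F(Rp)\wedge F(Sr)$. By Theorem \ref{dist}, its component at
the image of $[i,a]\,\square\,[i,b]$ is induced by the 2-cell
$(Rp\wedge Sr)\langle a,b\rangle\to Ra\wedge Sb$. This is invertible by
(\ref{interchange}). Since these objects generate $F(X\ox Y)$ under colimits,
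the comparison is invertible. Taking $X=Y$ and precomposing with $d$, we see
that $F$ preserves binary local products. Proposition \ref{lff} completes the
proof.
\end{proof}

Call a locally full sub-2-category of $\Dist\V$ {\em closed} if it is closed
under local finite products and under finite products of objects in
$\Map\Dist\V$, and contains the associated maps $t,p,r$ and their right
adjoints.

\begin{corollary}
A small bicategory is cartesian if and only if it is biequivalent to a closed
sub-2-category of $\Dist\V$ for some base $\V$.
\end{corollary}

\begin{proof}
For necessity, make $F$ injective on objects by using isomorphic copies, and
take its locally replete image. For sufficiency, let $f$ and $g$ be maps of a
closed sub-2-category with a common domain. Their pairing $p^*f\wedge r^*g$ and
its right adjoint $f^*p\wedge g^*r$ both lie in the sub-2-category. So it
inherits the products of maps, the local products and the invertible
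constraints of $\Dist\V$.
\end{proof}

\begin{remark}
An embedding reflects equality and invertibility of 2-cells. So an implication
between statements of these two kinds, about 2-cells built from given data and
the cartesian structure, holds in all cartesian bicategories as soon as it
holds in every $\Dist\V$. There each statement can be tested on objects
$a_1\boxtimes\dots\boxtimes a_n$, in a category with finite products.
\end{remark}

\section{Cartesian Bicategories with Duals}

\subsection{}
An object $X$ has a {\em dual} $X^\circ$ if there are arrows
$I\to X^\circ\ox X$ and $X\ox X^\circ\to I$ satisfying the triangle equations
to within isomorphism. Cartesian pseudofunctors preserve duals. Frobenius
objects are self-dual \cite{WW}, while in $\V$-$\mathrm{Prof}$ the dual of $A$
is $A\op$.

Call a $\V$-module $\X$ {\em totally distributive} if, for some small
$\V$-category $A$, there is an adjunction $l\dashv q$ in $\Mod\V$, with
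$q\colon[A\op,\V]\to\X$, whose unit is invertible. Over sets these are the
essential subtoposes of presheaf toposes, which are the totally distributive
categories with a small dense generator \cite{LW}. Write $\TD\V$ for the full
sub-2-category of $\Mod\V$ that they determine. It is biequivalent to the
result of splitting the idempotent comonads in $\V$-$\mathrm{Prof}$. The
objects of the latter are the pairs $(A,e)$, with $e$ an idempotent comonad on
$A$, and its arrows $(A,e)\to(A',e')$ are the profunctors $R$ for which
$e'Re\to R$ is invertible.

The first assertion below is well known in closely related settings
\cite{AL,Ra,AFG}. We recall the argument.

\begin{proposition}\label{td}
A $\V$-module with a dual in $\Mod\V$ is totally distributive. Moreover,
$\TD\V$ is a closed sub-2-category of $\Dist\V$ in which every object has a
dual.
\end{proposition}

\begin{proof}
A small dense $\V$-subcategory $A$ of $\X$ presents $\X$ as a localization
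$q\colon[A\op,\V]\to\X$. If $\X$ has a dual then $\Mod\V(\X,-)\simeq\X^\circ\ox-$
preserves localizations. So there is a morphism $s$ with an isomorphism
$\eta\colon1\to qs$. For $x\in A$ the arrow $\eta^{-1}\colon qsx\to x$
transposes to an arrow $sx\to A(-,x)$. These extend by cocontinuity to a 2-cell
$\epsilon\colon sq\to1$ with $q\epsilon\circ\eta q=1$. Splitting the idempotent
$\epsilon s\circ s\eta$ gives a left adjoint $l$ of $q$. Its unit is invertible
because $q$ has a fully faithful right adjoint.

Now let $\X$ be totally distributive. Since $q$ is a reflection preserving
products, $\X$ is an algebra, and its unit $qt^*$ has the left adjoint $tl$.
The morphism $q\ox q$ has a fully faithful left adjoint, and hence a fully
faithful right $\V$-adjoint $n$. So the multiplication of $\X$ is isomorphic to
$qd^*n$, which has the left adjoint $(q\ox q)dl$. Thus $\X$ is essential.
Finally $(A,e)\ox(A',e')\simeq(A\times A',e\ox e')$, and $(A\op,e)$ is dual to
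$(A,e)$, with both unit and counit given by $e$.
\end{proof}

Combining this with Theorem \ref{main}, we have proved:

\begin{theorem}\label{duals}
The embedding of Theorem \ref{main} sends each object with a dual to a totally
distributive $\V$-module. In particular, every small cartesian bicategory with
duals embeds, for some base $\V$, in the cartesian bicategory with duals
obtained from $\V$-$\mathrm{Prof}$ by splitting idempotent comonads.\qed
\end{theorem}

\subsection{}\label{matrices}
A frame $\V_0$ is a base. Its modules are the sup-lattices in the topos of
sheaves on $\V_0$ \cite{JT}. The bicategory $\TD\V_0$ has the following
description. An object is a set $A$ with an idempotent $\V_0$-valued relation
$e$, and an arrow is a $\V_0$-valued relation $R$ with $e'Re=R$. The tensor
product is the product of relations. The local meet of $R$ and $S$ is
$e'(R\cap S)e$. The arrows $\top$, $t$ and $t^*$ are obtained in the same way
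from total relations, and $p=1\ox t$, $r=t\ox1$.

For $\V_0=\mathbf 2$ we get the bicategory $\mathbf{CCD}$ of completely
distributive lattices and sup-preserving functions \cite{RW,KW}. The objects
with $e$ reflexive form the bicategory $\mathbf{Idl}$ of ordered sets and
ideals.

If $X$ has a dual, an endo-arrow $R$ of $X\ox X$ has a partial trace
$\Tr R\colon X\to X$ over the second factor. For relations it is
$(\Tr R)(a,b)=\exists u\,R((a,u),(b,u))$.

\begin{theorem}\label{ordered}
Let $\bB$ be a small locally ordered cartesian bicategory.
\begin{enumerate}
\item[i)] $\bB$ embeds in $\Dist\V_0$ for some frame $\V_0$.
\item[ii)] If $\bB$ has duals, it embeds in a power of $\mathbf{CCD}$.
\item[iii)] If $\bB$ has duals, it embeds in a power of $\mathbf{Idl}$ if and
only if $1_X\leq\Tr(dd^*)$ for every $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) For a $\V$-algebra $\X$, let $\X_0$ be its frame of subterminal objects. It
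is the localization of $\X$ at the codiagonals $a+a\to a$, and the reflection
preserves finite products. Thus $\X_0\simeq\V_0\ox\X$, and this change of base
is a cartesian pseudofunctor $\Dist\V\to\Dist\V_0$. Compose it with $F$. As
$\bB$ is locally ordered, the $L_X[i,a]$ are already subterminal. So evaluation
at $[j_1,1_X]$, as in Proposition \ref{lff}, shows that the composite still
reflects the order.

ii) By Proposition \ref{td}, the embedding of i) lands in $\TD\V_0$. Consider
the language with a sort for each object of $\bB$ and a binary relation symbol
for each arrow. By \ref{matrices}, the following conditions are expressed by
regular sequents which do not depend on the frame: preservation of composition,
of order and of local finite products, and invertibility of the units and
counits of the comparison maps $FI\to I$ and $F(X\ox Y)\to FX\ox FY$. We obtain
a regular theory whose models in sets are cartesian pseudofunctors
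$\bB\to\mathbf{CCD}$. The embedding of i) is a model in sheaves on $\V_0$, with
constant sorts.

If $R\not\leq S$, the sequent $R(y,x)\vdash S(y,x)$ fails in this model, and so
is not derivable. By the completeness theorem for regular logic
\cite[D1.5]{Jo}, it fails in some model in sets. Choose one such model for each
pair $R\not\leq S$.

iii) In $(A,e)$, the relation $dd^*$ holds of $((a,u),(b,u'))$ just when there
are $x,x'$ with $e(a,x)$, $e(u,x)$, $e(x,x')$, $e(x',b)$ and $e(x',u')$. Hence
\[
\Tr(dd^*)(a,b)\iff\exists x\,\bigl(e(a,x)\wedge e(x,x)\wedge e(x,b)\bigr).
\]
So the inequality holds in $\mathbf{Idl}$, and in anything embedded in a power
of it. Conversely, if it holds in $(A,e)$, then the restrictions of $e$ give an
equivalence between $(A,e)$ and the ordered set of those $x$ with $e(x,x)$. So
if it holds in $\bB$, every cartesian pseudofunctor $\bB\to\mathbf{CCD}$ lands
in $\mathbf{Idl}$ to within equivalence, and ii) applies.
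\end{proof}

\begin{remark}
The splitting in Theorem \ref{duals} cannot be omitted, however $\V$ is chosen.
Let $\bB$ be the full subbicategory of $\mathbf{CCD}$ on the finite tensor
products of $X=(\mathbb Q,<)$ and its dual $(\mathbb Q,>)$. For $X$ we have
$tt^*=1_I$. The trace of $1_X$ is the truth value of $\exists x\,(x<x)$, a
proper subterminal object of $\bB(I,I)$. An embedding of $\bB$ in
$\V$-$\mathrm{Prof}$ would therefore give a $\V$-category $A$ with
$\int^x1\cong1$ and with $\int^xA(x,x)$ a proper subobject of $1$. This is
impossible: by means of the identities of $A$, the regular epimorphism
$\sum_x1\to\int^x1$ factors through $\int^xA(x,x)$.
\end{remark}

\end{document}
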